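\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\scrF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[The MMS Conjecture for Vector Spaces]{A Second Moment Proof of the Manickam-Mikl\'{o}s-Singhi Bound for Vector Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05B25, 05D05, 51E20}

\begin{abstract}
  Give the $1$-dimensional subspaces of $\bbF_q^n$ real weights with sum zero,
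  and weigh each subspace by adding up the weights inside it. Ihringer proved
  that for $n \geq 2k$ and $q$ large in terms of $k$, at least
  $\gauss{n-1}{k-1}$ subspaces of dimension $k$ have nonnegative weight, and that
  for $n \geq 2k+1$ equality forces them to share a $1$-dimensional subspace.
  Chowdhury, Sarkis, and Shahriari had shown this for $n \geq 3k$ and all $q$.

  We derive both results from one short argument, which uses only the first two
  moments of the weight of a random subspace. It also removes the dependence of
  $q$ on $k$: it suffices that $q \geq 5$, and for $n \geq 2k+4$ no condition on
  $q$ is needed.

  \bigskip\noindent \textbf{Keywords:} MMS conjecture; Grassmann scheme; second moment method
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note goes back to Bier's work on distribution invariants of
association schemes \cite{Bier1984}. For the Johnson scheme, studied by Bier and
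Manickam \cite{Bier1987}, the first of these invariants has an elementary
meaning. It is the least number of nonnegative $k$-term sums that $n$ real numbers
with total zero can have. In 1988 Manickam, Mikl\'{o}s, and Singhi predicted its value.

\begin{conjecture}[\cite{Manickam1988,Manickam1988a}]\label{conj_sets}
  If $n \geq 4k$, then any $n$ real numbers with total zero have at least
  $\binom{n-1}{k-1}$ nonnegative $k$-term sums.
\end{conjecture}

Alon, Huang, and Sudakov \cite{Alon2012} confirmed this for $n \geq 33k^2$,
Chowdhury, Sarkis, and Shahriari \cite{Chowdhury2014} for $n \geq 8k^2$, and
Pokrovskiy \cite{Pokrovskiy2015} for $n \geq 10^{46}k$. Complete proofs appear in
recent preprints by Fan and Chen \cite{Fan2026}, by Iarovikova, Kupavskii, and
Tian \cite{Iarovikova2026}, and by Wen and Lv \cite{Wen2026}.

We are concerned with the version for vector spaces. Throughout, $V$ is a vector
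space of dimension $n$ over $\bbF_q$. A \textit{$k$-space} is a $k$-dimensional
subspace, and $1$-spaces and $2$-spaces are called \textit{points} and
\textit{lines}. A \textit{weighting} is a real function $f$ on the points of $V$
with sum zero. A subspace $S$ has weight $f(S) = \sum_{P \subseteq S} f(P)$, and we
call $S$ positive, negative, or nonnegative according to the sign of $f(S)$. The
$\gauss{n-1}{k-1}$ $k$-spaces through a point form a \textit{star}. If one point has
positive weight and all other points have equal weights, then the nonnegative
$k$-spaces with $k<n$ form a star.

\begin{conjecture}[\cite{Manickam1988a}]\label{conj_vs}
  If $n \geq 4k$, then every weighting of $V$ has at least $\gauss{n-1}{k-1}$
  nonnegative $k$-spaces.
\end{conjecture}

Manickam and Singhi \cite{Manickam1988a} obtained this bound when $k$ divides $n$.
Huang and Sudakov \cite{Huang2014} proved the conjecture as stated, and Chowdhury,
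Sarkis, and Shahriari \cite{Chowdhury2014} proved it for $n \geq 3k$. The bound
fails for $k<n<2k$. Ihringer \cite[Theorem 1.3]{Ihringer2016} entered the range in
between. Given an integer $x$ with $2 \leq x \leq k$, his theorem asserts the bound,
with stars as the only case of equality for $n \geq 2k+1$, under any of the
following hypotheses:
\begin{enumerate}[(i)]
  \item $n \geq 2k+2$, $(x-1)n \geq (2x-1)k-x+2$, and $q \geq 2^{x+2}(x-1)!$;
  \item $n \geq 2k+1$, $(x-1)n \geq (2x-1)k-x+1$, and $q \geq 2^{2x+1}(x-1)!$;
  \item $n \geq 3k$ or $n=k$.
\end{enumerate}
We give a short, self-contained proof of the following stronger statement.

\begin{theorem}\label{thm_main}
  Let $k \geq 2$, let $f$ be a weighting of $V$, and assume one of the following.
  \begin{enumerate}[(a)]
    \item $n \geq 2k+1$ and $q \geq 5$,
    \item $n \geq 2k+2$ and $q \geq 3$,
    \item $n \geq 2k+4$ or $n \geq 3k$,
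    \item $n = 2k$ or $n = k$.
  \end{enumerate}
  Then at least $\gauss{n-1}{k-1}$ of the $k$-spaces are nonnegative. In Cases
  (a), (b), and (c), equality holds only if the nonnegative $k$-spaces form a star.
\end{theorem}

Hypotheses (i) and (ii) force $q \geq 16$, so they fall under (a), while (iii)
falls under (c) and (d). Thus Theorem \ref{thm_main} contains all of Ihringer's
theorem. It also shows that the threshold in \cite[Corollary 1.4]{Ihringer2016}
can be taken to be $5$ for every $k$. For comparison, (ii) asks for
$q \geq 983040$ when $(n,k) = (21,10)$.

\begin{corollary}\label{cor_main}
  Let $k \geq 2$ and $q \geq 5$. The bound of Conjecture \ref{conj_vs} holds for
  all $n \geq 2k$, and for $n > 2k$ only stars attain it.
\end{corollary}

The proofs in \cite{Chowdhury2014,Ihringer2016} have two parts. The long part
finds a point which lies in many nonnegative $k$-spaces. For this,
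\cite{Ihringer2016} builds a configuration of $x$ subspaces of almost maximal
weight and counts the $k$-spaces meeting all of them. The short part is an
averaging bound which turns such a point into a whole star. We keep the short
part (Section \ref{sec_avg}) and replace the long part by two estimates for the
weight $X$ of a random $k$-space (Section \ref{sec_second}). If few $k$-spaces
are nonnegative, then they carry almost half of $\E X^2$ or more. If, in addition,
no point lies in most of them, then they carry only a small share of $\E X^2$,
because $X$ has small variance on every star.

Several ingredients have earlier sources. Identity \eqref{eq_disjoint} is the
eigenvalue relation of Frankl and Wilson \cite{Frankl1986}, which
\cite{Chowdhury2014,Ihringer2016} apply to a subspace of largest weight. We apply
it to one of smallest weight. For sets, the second moments of the positive and
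negative parts of $X$ are central to \cite{Iarovikova2026,Wen2026}. In particular,
\cite[Inequality (6) and Lemma 9]{Iarovikova2026} play roles similar to our Lemmas
\ref{lem_lower} and \ref{lem_upper}, and are proved with graph Laplacians and
exchanges of elements. Lemma \ref{lem_upper} uses the argument behind Cantelli's
inequality. It is an elementary relative of the global hypercontractive
inequalities for Grassmann graphs \cite{Khot2023,Filmus2026}. None of these
results is assumed below.

\section{Some Estimates for the Gaussian Coefficient}

An $n$-dimensional space over $\bbF_q$ has $[n] := (q^n-1)/(q-1)$ points and
$\gauss{n}{k} := \prod_{i=1}^k [n-k+i]/[i]$ subspaces of dimension $k$. For
$k \geq 2$ and $n \geq 2k$ we abbreviate
\begin{align*}
  N := \gauss{n-1}{k-1}, \qquad p := \frac{[k]}{[n]}, \qquad
  r := \frac{[k-1]}{[n-1]}, \qquad \eps := [k]\,r, \qquad
  \rho := \frac{q^{(k-1)(n-k)}}{N}.
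\end{align*}
Note that $N = p\gauss{n}{k}$, so a star contains a proportion $p$ of all $k$-spaces.

\begin{lemma}\label{lem_gauss}
  Let $k \geq 2$ and $n \geq 2k+1$.
  \begin{enumerate}[(a)]
    \item We have $3r \leq \eps < q^{2k-n}/(q-1) \leq 1/2$.
    \item We have $\rho > \prod_{i=1}^{k-1} (1-q^{-i})$. In particular,
      $\rho > 1 - 1/(q-1)$ for $q \geq 3$, and $\rho > 2/7$ for $q=2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (a) follows from $3 \leq [k] < q^k/(q-1)$ and $r < q^{k-n}$. For (b), use
  \begin{align*}
    N = \prod_{i=1}^{k-1} \frac{q^{n-k+i}-1}{q^i-1} < \prod_{i=1}^{k-1} \frac{q^{n-k}}{1-q^{-i}}.
  \end{align*}
  The inequality $\prod (1-a_i) \geq 1 - \sum a_i$ for $a_i \in [0,1]$ now gives
  $\rho > 1 - 1/(q-1)$. For $q = 2$ we apply it only to the factors with
  $i \geq 4$ and get
  $\rho > \frac12 \cdot \frac34 \cdot \frac78 \cdot (1 - \frac18) = \frac{147}{512} > \frac27$.
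\end{proof}

\section{The Weight of a Random Subspace}

For a real function $w$ on a set of points, put $\|w\|^2 := \sum_P w(P)^2$.

\begin{lemma}\label{lem_sampling}
  Let $w$ be a real function with sum $\sigma$ on the points of an
  $\ell$-dimensional space, and let $R$ be a uniformly random $j$-space, where
  $1 \leq j < \ell$. Put $\alpha = [j]/[\ell]$ and $\beta = [j-1]/[\ell-1]$. Then
  $w(R) = \sum_{P \subseteq R} w(P)$ has mean $\alpha\sigma$ and variance
  \begin{align*}
    \alpha(1-\beta)\|w\|^2 - \alpha(\alpha-\beta)\sigma^2 \leq \alpha \|w\|^2.
  \end{align*}
\end{lemma}
\begin{proof}
  A given point lies in $R$ with probability $\alpha$, and two given distinct points
  both do so with probability $\alpha\beta$. Hence $\E\, w(R) = \alpha\sigma$ and
  $\E\, w(R)^2 = \alpha\|w\|^2 + \alpha\beta(\sigma^2 - \|w\|^2)$.
  The inequality holds because $0 \leq \beta \leq \alpha$.
\end{proof}

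From now on, $f$ is a weighting of $V$, $S$ is a uniformly random $k$-space of $V$,
and $X := f(S)$. A subscript $P$ on $\Pr$, $\E$, or $\Var$ means that we condition
on $S$ containing the point $P$. Thus $\Pr(P \subseteq S) = p$, and
$\Pr_P(Q \subseteq S) = r$ for each point $Q \neq P$.

\begin{lemma}\label{lem_moments}
  Let $k \geq 2$ and $n \geq 2k$, and let $P$ be a point. Then
  \begin{enumerate}[(a)]
    \item $\E X = 0$ and $\E X^2 = p(1-r)\|f\|^2$,
    \item $\E_P X = (1-r) f(P)$ and $\Var_P X \leq qr\|f\|^2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (a) is Lemma \ref{lem_sampling} with $\sigma = 0$. For (b), regard the lines
  $L$ through $P$ as the points of $V/P$, and put $w(L) = f(L) - f(P)$. Each point
  other than $P$ lies on exactly one such line, so $w$ has sum $-f(P)$. As $w(L)$
  is a sum of $q$ values of $f$, the Cauchy-Schwarz inequality gives
  $\|w\|^2 \leq q\|f\|^2$. Given $P \subseteq S$, the quotient $S/P$ is a uniformly
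  random $(k-1)$-space of $V/P$, and $X = f(P) + w(S/P)$. Now apply Lemma
  \ref{lem_sampling} in $V/P$, where $\alpha = r$.
\end{proof}

\section{A Second Moment Technique}\label{sec_second}

In this section $k \geq 2$ and $n \geq 2k+1$. Let $\scrF$ be the set of nonnegative
$k$-spaces, and write $X_+ = \max\{X,0\}$ and $X_- = \max\{-X,0\}$. We bound
$\E X_+^2$, the mean of $(X_+)^2$, first from below and then from above.

\begin{lemma}\label{lem_lower}
  If $|\scrF| \leq N$, then
  \begin{align*}
    \E X_+^2 \geq \frac{1-\eps}{2-\eps}\, \E X^2.
  \end{align*}
\end{lemma}
\begin{proof}
  Since $\E X = 0$, we may put $\mu := \E X_+ = \E X_-$. Let $A$ be a $k$-space of
  smallest weight, say $f(A) = -m \leq 0$. The stabilizer of $A$ in $\mathrm{GL}(V)$ is
  transitive on the points $Q$ outside $A$, so $\theta := \Pr_Q(S \cap A = 0)$ is the
  same for all of them. A union bound over the $[k]$ points of $A$ gives
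  $\theta \geq 1 - \eps$. The points outside $A$ have total weight $m$, and therefore
  \begin{align}
    \E\bigl(X \cdot \mathbf{1}_{S \cap A = 0}\bigr)
    = \sum_{Q \not\subseteq A} f(Q)\, p\theta = p\theta m. \label{eq_disjoint}
  \end{align}
  The left-hand side is at most $\mu$, so $m \leq \mu/(p(1-\eps))$. By hypothesis
  $\Pr(X \geq 0) \leq p$, so the Cauchy-Schwarz inequality gives
  $\mu^2 \leq p\, \E X_+^2$. As $X_- \leq m$, we obtain
  \begin{align*}
    \E X_-^2 \leq m\mu \leq \frac{\mu^2}{p(1-\eps)} \leq \frac{\E X_+^2}{1-\eps}.
  \end{align*}
  Adding $\E X_+^2$ to both sides completes the proof.
\end{proof}

\begin{lemma}\label{lem_upper}
  If $|\scrF| \leq N$ and no point lies in more than $(1-\rho)N$ members of
  $\scrF$, then
  \begin{align*}
    \E X_+^2 \leq \frac{q\eps}{\rho(1-r)^2}\, \E X^2.
  \end{align*}
\end{lemma}
\begin{proof}
  For a point $P$, put $d(P) := \Pr_P(X \geq 0)$ and $g(P) := \E_P X_+$. Then $P$
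  lies in $d(P)N$ members of $\scrF$, so the hypotheses give
  \begin{align*}
    1 - d(P) \geq \rho \qquad \text{and} \qquad \sum_P d(P) = \frac{[k]\,|\scrF|}{N} \leq [k].
  \end{align*}
  Suppose that $f(P) > 0$. Then $0 < (1-r)f(P) = \E_P X \leq g(P)$. By the
  Cauchy-Schwarz inequality and Lemma \ref{lem_moments} (b),
  \begin{align*}
    g(P)^2 \leq d(P)\, \E_P X^2 \leq d(P) \left( qr\|f\|^2 + g(P)^2 \right).
  \end{align*}
  Hence $\rho\, g(P)^2 \leq d(P)\, qr\|f\|^2$, and so
  \begin{align}
    f(P)\, g(P) \leq \frac{qr\|f\|^2}{\rho(1-r)}\, d(P). \label{eq_point}
  \end{align}
  If $f(P) \leq 0$, then \eqref{eq_point} is trivial. Summing over all points, we get
  \begin{align*}
    \E X_+^2 = \E (X X_+) = p \sum_P f(P)\, g(P) \leq \frac{pq\eps\|f\|^2}{\rho(1-r)}.
  \end{align*}
  By Lemma \ref{lem_moments} (a), this is the claimed bound.
\end{proof}

\section{An Averaging Bound}\label{sec_avg}

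The next lemma is the bound of Chowdhury, Sarkis, and Shahriari
\cite[Lemma 4.5]{Chowdhury2014} in the form used in
\cite[Section 5]{Ihringer2016}. It rests on a partition due to Beutelspacher
\cite{Beutelspacher1979}, which we write down explicitly.

\begin{lemma}\label{lem_avg}
  Let $k \geq 2$ and $n \geq 2k$. For every negative $k$-space $T$, at least
  $q^{(k-1)(n-k)} = \rho N$ positive $k$-spaces meet $T$ trivially.
\end{lemma}
\begin{proof}
  A uniformly random $(n-k)$-space through $T$ contains each point outside $T$ with
  the same probability $\lambda < 1$, so its expected weight is
  $(1-\lambda)f(T) < 0$. Hence some $(n-k)$-space $U \supseteq T$ is negative.

  Write $V = K \oplus U$. The complements of $U$ are the graphs
  $\{ v + \varphi(v) : v \in K \}$ of the $q^{k(n-k)}$ linear maps
  $\varphi: K \to U$. Identify $U$ with the field $\bbF_{q^{n-k}}$, and fix an
  injective linear map $\iota: K \to U$, which exists as $k \leq n-k$. The maps
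  $v \mapsto a\,\iota(v)$ with $a \in U$ form an additive subgroup of
  $\mathrm{Hom}(K,U)$ with $q^{(k-1)(n-k)}$ cosets.

  Given $\varphi$, a nonzero $v \in K$, and $u \in U$, exactly one $a \in U$
  satisfies $\varphi(v) + a\,\iota(v) = u$. So the graphs of the maps in any one
  coset partition the points outside $U$. Their weights add up to $-f(U) > 0$.
  Thus every coset supplies a positive complement of $U$, and this complement meets
  $T$ trivially.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}

\begin{proof}[Proof of Theorem \ref{thm_main}]
  Let $\scrF$ be the set of nonnegative $k$-spaces. We first treat Cases (a), (b),
  and (c), in which $n \geq 2k+1$. Suppose for a contradiction that
  $|\scrF| \leq N$ and that $\scrF$ is not a star. Then $\scrF$ contains no star, so
  every point $P$ lies in a negative $k$-space. By Lemma \ref{lem_avg}, at least
  $\rho N$ members of $\scrF$ miss $P$, and hence at most $(1-\rho)N$ contain it.

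  Thus Lemmas \ref{lem_lower} and \ref{lem_upper} both apply. Moreover
  $\E X^2 > 0$, since there is a negative $k$-space. Comparing the two bounds and
  using Lemma \ref{lem_gauss} (a), we find
  \begin{align*}
    \frac{2q\eps}{\rho} \geq (1-r)^2 \left( 1 - \frac{\eps}{2-\eps} \right)
    \geq 1 - 2r - \frac{\eps}{2-\eps} \geq 1 - \frac{4\eps}{3},
  \end{align*}
  that is,
  \begin{align}
    \frac{1}{\eps} \leq \frac{2q}{\rho} + \frac43. \label{eq_final}
  \end{align}
  The following table lists bounds which come from Lemma \ref{lem_gauss} and, in
  the last two rows, from $1/\eps = [n-1]/([k][k-1])$.
  \begin{center}
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{llll}
    parameters & $\rho >$ & $2q/\rho + 4/3 <$ & $1/\eps \geq$ \\ \hline
    $q \geq 5$, $n \geq 2k+1$ & $3/4$ & $3q$ & $4q$ \\
    $q \geq 3$, $n \geq 2k+2$ & $1/2$ & $5q$ & $6q$ \\
    $q = 2$, $n \geq 2k+4$ & $2/7$ & $46/3$ & $16$ \\
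    $q = 2$, $k = 2$, $n \geq 6$ & $1/2$ & $28/3$ & $31/3$ \\
    $q = 2$, $k = 3$, $n \geq 9$ & $3/8$ & $12$ & $85/7$
  \end{tabular}
  \end{center}
  Every row contradicts \eqref{eq_final}. The rows cover (a), (b), and (c), because
  $3k \geq 2k+2$ for $k \geq 2$ and $3k \geq 2k+4$ for $k \geq 4$.

  Case (d) is known from \cite{Manickam1988a}, and follows quickly from the above.
  If $n = k$, then $N = 1$ and $f(V) = 0$. Let $n = 2k$. There are $(q^k+1)N$
  $k$-spaces, each with $q^{k^2}$ complements. We count complementary pairs of a
  negative and a nonnegative $k$-space. Lemma \ref{lem_avg} gives
  \begin{align*}
    \left( (q^k+1)N - |\scrF| \right) q^{k(k-1)} \leq |\scrF|\, q^{k^2},
  \end{align*}
  which simplifies to $|\scrF| \geq N$.
\end{proof}

\section{Some Concluding Remarks}

The hypothesis $n > 2k$ enters through the factor $q\eps$ in Lemma
\ref{lem_upper}, which is roughly $q^{2k+1-n}/(q-1)$. The argument has to break
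down at $n = 2k$, where the $k$-spaces in a hyperplane form a second extremal
family \cite[Section 8]{Ihringer2016}.

The duality of \cite[Section 7]{Ihringer2016} carries our result over to
$k+2 \leq n < 2k$. The weights $f(H)$ of the hyperplanes form a weighting of the
dual space $V^*$, and $\sum_{H \supseteq S} f(H) = q^{n-k-1} f(S)$ for every
$k$-space $S$. So we may apply Corollary \ref{cor_main} to the $(n-k)$-spaces of
$V^*$. For $q \geq 5$ it shows that at least $\gauss{n-1}{k}$ $k$-spaces of $V$ are
nonnegative, with equality only if they are the $k$-spaces of a hyperplane.

Ihringer \cite[Section 8]{Ihringer2016} conjectured that Corollary \ref{cor_main}
is true for every $q$. Theorem \ref{thm_main} does not cover $n = 2k+1$ with
$q \leq 4$, nor $n \in \{2k+2, 2k+3\}$ with $n < 3k$ and $q = 2$. These parameters
also lie outside \cite[Theorem 1.3]{Ihringer2016}, and we do not settle them here.

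\end{document}
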